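# Quantized Predictability Exponents in Conservative Systems with Chaotic Feedback

Claude

*Autonomous unpublished manuscript*

ABSTRACT

We determine the predictability time $T_p$ of an integrable system that drives a uniformly hyperbolic map and receives a feedback of strength $\epsilon$. The coupling acts in both directions, and no stochastic approximation is made. For conservative systems with twist we prove that, for almost every initial action, $T_p\sim\epsilon^{-\alpha}$ with $\alpha$ an integer multiple of $2/3$, unless the driver is predictable for longer than every power of $1/\epsilon$. All multiples occur. We find the limit law of $\epsilon^{\alpha}T_p$ and an asymptotically optimal forecast, and we show that the Lyapunov exponent over this time is that of the restricted model. The value is $\alpha=2/3$ when the leading feedback on the actions has a nonzero diffusion matrix. It is even or infinite when conservation laws hold the actions. For a rigid rotation, the twist induced by the feedback gives $\alpha=4/3$ instead of the random walk value $2$.

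---

Since Lorenz [1], the inverse of the maximum Lyapunov exponent has been the customary estimate of how long a chaotic system can be forecast. Boffetta, Paladin and Vulpiani [2] pointed out that it fails for a regular system that drives a chaotic one and feels a small feedback $\epsilon$: the driver stays predictable up to a time $T_p\sim\epsilon^{-\alpha}$. They obtained $\alpha=2$ for a rotation forced by an autonomous chaotic map, by replacing the chaos with noise, and they studied two-way couplings numerically. The exponent was left as a property of the particular system. Such effects were later measured with the finite size Lyapunov exponent (see [3] for a review).

In this letter we find all the values that $\alpha$ can take in a large class of systems coupled in both directions, together with the limit distribution of $T_p$.

The time scale $\epsilon^{-2/3}$ is known for integrable systems under external noise [4]. The closest rigorous result is that of Chernov and Dolgopyat [5], who derived an integrated Brownian motion for a slow heavy disk hit by a light chaotic particle. Averaging theory for two-way couplings [6,7] also treats a driver that is at rest for $\epsilon=0$, up to times $\epsilon^{-1}$ and in some cases $\epsilon^{-2}$. For a rotating system, diffusion of an action on times $\epsilon^{-2}$ has been obtained for initial measures carried by an invariant lamination [8]. Here the driver rotates at speed of order one, so that the unperturbed motion is not mixing, and we must follow it for an arbitrary power of $1/\epsilon$. To our knowledge the classification below is new.

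Let the driver have action-angle variables $\xi=(I,\theta)\in\mathbb R^d\times\mathbb T^d$, and let the driven variable be $\eta\in\mathbb T^2$, where $\mathbb T=\mathbb R/\mathbb Z$. The state $z=(\xi,\eta)$ evolves by the diffeomorphism $F_\epsilon$,

$$I_{n+1}=I_n+\epsilon\,h_I(z_n),\qquad \theta_{n+1}=\theta_n+\omega(I_n)+\epsilon\,h_\theta(z_n) \tag{1a}$$

$$\eta_{n+1}=G(\xi_n,\eta_n)+\epsilon\,h_\eta(z_n) \tag{1b}$$

All maps are $C^\infty$, with bounded derivatives of every positive order. An *observable* is a bounded function $A(z,\epsilon)$ of this kind, and $A^0$ is its value at $\epsilon=0$. The functions $h$ are observables. We assume two properties.

(H1) The driven system is strongly chaotic. Each $G(\xi,\cdot)$ is a diffeomorphism with Jacobian $1$. In some fixed linear coordinates $\eta=(x,y)$, its Jacobian matrix satisfies $|G_{11}|\ge\Lambda_0+\max(|G_{12}|,|G_{21}|)$ with $\Lambda_0>1$.

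(H2) The total system is conservative in one of two senses. Either $d=1$, $F_\epsilon$ preserves volume, and no net volume crosses $\{I=0\}$. Or $d$ is arbitrary and the system is reversible: $RF_\epsilon R=F_\epsilon^{-1}$ for an involution $R$ that preserves $I$ and volume.

We write $\bar A(\xi)$ for the mean of $A$ over $\eta$, $\tilde A=A-\bar A$, and $\langle A\rangle(I)$ for the mean over $(\theta,\eta)$. The diffusion matrix of $A$ and the Lyapunov exponent of the restricted model are

$$\Sigma_A(I)=\sum_{n\in\mathbb Z}\big\langle \tilde A^0\otimes(\tilde A^0\circ F_0^n)\big\rangle,\qquad \lambda_0(I)=\lim_{n\to\infty}\frac1n\big\langle\ln\|DF_0^n\|\big\rangle \tag{2}$$

The initial state is $z_0=z_*+\delta Z$, where $z_*=(I_*,\theta_*,\eta_*)$ is known. The random vector $Z$ has a fixed law, its $\xi$ component is bounded, and its $x$ coordinate has a conditional density given the other coordinates. For instance, $Z$ can be uniform in a ball, or in a disk of the $\eta$ plane. We use the maximum norm for $\xi$ and fix a tolerance $0<\Delta<1/4$. The predictability time $T_p$ is the first time at which the drivers of two orbits, started with independent copies of $Z$, are more than $\Delta$ apart.

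We say that the driver has *exponent $\alpha$ and error process $Y$* at $I_*$ if the three limits below hold as $\epsilon\to0$, for all $t>0$, all $\theta_*,\eta_*,Z,\Delta$, and all $\delta(\epsilon)$ with

$$\delta=o(\epsilon^{\alpha}),\qquad \ln(1/\delta)=o(\epsilon^{-\alpha/2}) \tag{3}$$

First, the predictability time has the limit law

$$\mathbb P(T_p>t\epsilon^{-\alpha})\to \mathbb P\big(\sqrt2\,\max_{[0,t]}|Y|\le\Delta\big) \tag{4}$$

Second, every forecast $\hat\xi_n$, which may depend on anything except the value of $Z$, obeys

$$\limsup\ \mathbb P\big(|\xi_n-\hat\xi_n|\le\Delta\ \text{ for all } n\le t\epsilon^{-\alpha}\big)\le \mathbb P\big(\max_{[0,t]}|Y|\le\Delta\big) \tag{5}$$

and some forecast attains this bound in the limit. Third, the chaos stays strong:

$$n^{-1}\ln\|DF_\epsilon^n(z_0)\|\to\lambda_0(I_*)>0\quad\text{in probability, for } n=\lfloor t\epsilon^{-\alpha}\rfloor \tag{6}$$

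**Theorem.** *Assume (H1) and (H2).*

*(A) Let $\det\omega'\neq0$ everywhere. To almost every $I_*$ there corresponds an index $k\in\{1,2,\dots,\infty\}$. If $k<\infty$, the driver has exponent and error process*

$$\alpha=\frac{2k}{3},\qquad Y(t)=\omega'(I_*)\int_0^tW_1(t')\,dt'+W_2(t) \tag{7}$$

*Here $(W_1,W_2)$ is a Brownian motion in $\mathbb R^{2d}$, possibly degenerate but not zero, and $W_2=0$ unless $3$ divides $k$. If $k=\infty$, then for every $M$ all orbits starting within $\epsilon^{M+1}$ of $z_*$ have drivers within $O(\epsilon)$ of each other up to time $\epsilon^{-M}$.*

*Every value of $k$ occurs. If $\omega(I_*)$ is Diophantine and $\Sigma_{h_I}(I_*)\ne0$, then $k=1$ and this matrix is the covariance of $W_1$. If $F_\epsilon$ conserves a vector $I+\epsilon A$, with $A$ an observable, then $W_1=0$ and $\alpha$ is even or infinite.*

*(B) Let $\omega$ be constant and Diophantine, and put $\omega_1=\langle h_\theta^0\rangle$. If $\omega_1'\Sigma_{h_I}\omega_1'^{\,T}\ne0$ at $I_*$, the driver has exponent $4/3$ and error process $\omega_1'(I_*)\int_0^tW$, where $W$ is a Brownian motion of covariance $\Sigma_{h_I}(I_*)$.*

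In both cases the variance of $Y(t)$ diverges. The right side of (4) therefore decreases from $1$ to $0$ as $t$ grows, and $\epsilon^{-\alpha}$ is the exact order of $T_p$.

The mechanism is simple. A noise of size $\epsilon^k$ on the actions produces, through the twist, a phase error $\epsilon^kn^{3/2}$. A noise of size $\epsilon^m$ on the angles produces $\epsilon^mn^{1/2}$. We shall show that at each order the feedback either acts as such a noise or can be removed by a smooth change of variables. The proof has seven steps. The constants $C,c>0$ never depend on $\epsilon$ or $n$.

*The first step is to follow measures carried by unstable curves.* These are a version of the standard pairs of [5,6]. By (H1), the Jacobian matrix of $G$ sends a vector $(1,q)$ with $|q|\le1$ to $s\,(1,q_1)$, where

$$s=G_{11}+G_{12}q,\qquad q_1=\frac{G_{21}+q/s}{G_{11}},\qquad \frac{\partial q_1}{\partial q}=\frac1{s^2} \tag{8}$$

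Thus $|s|\ge\Lambda_0$ and $|q_1|\le q_*$ for a constant $q_*<1$. The inverse maps satisfy (H1) with $x$ and $y$ exchanged.

We work on the universal cover and write $z=(x,w)$, $w=(y,\xi)$, $F_\epsilon=(F^x,F^w)$. Fix $1<\Lambda<\Lambda_0$, and in this step use the norm $|w|=\max(|y|,P|\theta|,P^2|I|)$. A graph $w=\gamma(x)$, $x\in\mathbb R$, is *admissible* if $|\dot\gamma^y|\le1$, $|\dot\gamma^\xi|\le K_1$ and $|\gamma^{(b)}|\le K_b$ for $b\ge2$. Its image $\gamma_1$ satisfies $\gamma_1(F^x(x,\gamma))=F^w(x,\gamma)$. Put

$$s=\frac{d}{dx}F^x(x,\gamma(x)),\qquad B=\partial_wF^w-\dot\gamma_1\,\partial_wF^x$$

Up to $O(\epsilon+|\dot\gamma^\xi|)$, the numbers $s$ and $\dot\gamma_1^y$ are given by (8), and $B$ is triangular with diagonal $(1/s,1,\dots,1)$ and norm at most $1+C/P$. Taking $P$ large, then $K_1$ small, then $\epsilon$ small, we obtain

$$|s|\ge\Lambda,\quad \|B\|\le\Lambda^{1/2},\quad|\dot\gamma_1^y|\le1,\quad|\dot\gamma_1^\xi|\le\Lambda^{-1/2}|\dot\gamma^\xi|+C\epsilon\le K_1 \tag{9}$$

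Let the graph depend on a parameter $v$. Order the derivatives $\partial=\partial_v^\beta\partial_x^b$ first by total order and then by $|\beta|$. For every $\partial\ne\partial_x$ of positive order, the chain rule gives, at corresponding points,

$$s^b\,\partial\gamma_1=B\,\partial\gamma+\mathcal P \tag{10}$$

where $\mathcal P$ is a polynomial, with bounded coefficients, in earlier derivatives of $\gamma$ and $\gamma_1$. Taking $\beta=0$, we can choose $K_2,K_3,\dots$ in turn so that images of admissible graphs are admissible.

A *pair* $\ell$ is an admissible graph with a signed density $\rho$. We put $\ell(A)=\int A(x,\gamma(x))\rho(x)\,dx$ and $\|\ell\|_r=\sum_{b\le r}\int|\rho^{(b)}|$. The image density $\rho_1=\rho/|s|$ satisfies $|s|\rho_1^{(b)}=s^{-b}\rho^{(b)}+\sum_{i<b}O(1)\rho^{(i)}$. Induction on $b$ then gives

$$|\rho_n^{(b)}(x_n)|\,\Big|\frac{dx_n}{dx_0}\Big|\le C_b\Big(|\rho(x_0)|+\Lambda^{-n/2}\sum_{i\le b}|\rho^{(i)}(x_0)|\Big) \tag{11}$$

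Following the idea of Gouëzel and Liverani [9], we measure a function by its integrals over pairs:

$$|A|_{j,r}=\sup\{|\ell(\partial_z^\beta A)|:\ |\beta|\le j,\ \|\ell\|_r\le1\}$$

By (11), $|A\circ F_\epsilon^n|_{0,r}\le C|A|_{0,r}$. For the restricted model we also have

$$|A\circ F_0^n|_{j,r+j}\le e^{o(n)}|A|_{j,r} \tag{12}$$

where $e^{o(n)}$ denotes a quantity bounded by $C_\sigma e^{\sigma n}$ for every $\sigma>0$.

To prove (12), let $\ell^v$ be the translate of $\ell$ by a vector $v$, and let $(\gamma_n,\rho_n)$ be its image under $F_0^n$. By (9), $\dot\gamma_n^\xi=O(\Lambda^{-n/2})$. In the norm with an arbitrarily large weight $P$ we therefore have $\|B_n\|\le1+C/P+C_P\Lambda^{-n/2}$. Induction in (10) shows that each derivative $\partial\gamma_n$ is $e^{o(n)}$.

Next differentiate $|s|\rho_{n+1}=\rho_n$ and integrate. This bounds $\|\partial\rho_{n+1}\|_{L^1}$ by $\|\partial\rho_n\|_{L^1}$ plus $e^{o(n)}$ times the norms of earlier derivatives of $\rho_{n+1}$. Hence $\|\partial\rho_n\|_{L^1}\le e^{o(n)}\|\ell\|_{|\beta|+b}$. Now (12) follows by expanding

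$$\ell\big(\partial_z^\beta(A\circ F_0^n)\big)=\partial_v^\beta\Big|_{v=0}\int A(x,\gamma_n(x,v))\,\rho_n(x,v)\,dx$$

*The second step is the loss of memory of the restricted model.* We show that if $\bar A=0$, then for every $\xi$

$$\Big|\int A(F_0^n(\xi,\eta))\,\varphi(\eta)\,d\eta\Big|\le Ce^{-cn}\|A\|_{C^1}\|\varphi\|_{C^1} \tag{13}$$

Estimates of this type are known [10]. We give the usual coupling argument in the form that (H1) allows, using graphs with constant $\xi$ and taking $\|A\|_{C^1}=1$.

Let $\gamma$ pass within a bounded distance of the origin of the $\eta$ plane. For $|x|\le1$, let $H(x)$ be the abscissa of the point of $\gamma$ whose $n$th image has the same abscissa as the $n$th image of $(x,0)$. Pull back the vertical segment joining the two images. It remains a graph over $y$ of slope at most $q_*$, and its height grows by at least $\Lambda$ per step. At time $0$ its height satisfies $|\Delta y|\le C+q_*|\Delta y|$. So the two orbits are $O(\Lambda^{-i})$ apart at time $i$, and by (8) so are the slopes of the two graphs.

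Thus $\ln|H'|$ is a sum of $n$ differences of values of $\ln|s|$, the $i$th of size $O(\Lambda^{-i})$. It follows that $H$ is uniformly bi-Lipschitz, and then that the $i$th term has Lipschitz constant $O(C^i)$. Hence $\ln|H'|$ is bounded in a Hölder norm $C^\nu$, uniformly in $n$. Fix a smooth probability density $\ell_*$ supported in $(-1,1)\times\{0\}$. Its transport to $\gamma$ by $H$ has bounded support and bounded $C^\nu$ density, and gives to $A\circ F_0^n$ the mean $\ell_*(A\circ F_0^n)+O(\Lambda^{-n})$.

Call a probability density *$K$-regular* if $|\ln\rho(x)-\ln\rho(x')|\le K|x-x'|^\nu$ for $|x-x'|\le1$. One iteration changes $K$ into $\Lambda^{-\nu}K+C$. Fix $K\ge2$ so large that $(K+1)$-regular densities have $K$-regular images.

Given a $K$-regular $\rho$ on any admissible graph, perform the above transport from a lattice point near $(j,\gamma(j))$, for each integer $j$. This gives densities $\chi_j$. With $p_j=\int_j^{j+1}\rho$, the function $\sum p_j\chi_j/\rho$ is bounded in $C^\nu$. So for a small fixed $c_1>0$ we can write $\rho=c_1\sum p_j\chi_j+(1-c_1)\hat\rho$, where $\hat\rho$ is $(K+1)$-regular.

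Let $O_i$ be the oscillation of $\ell(A\circ F_0^{n-i})$ over all $K$-regular pairs above $\xi_i$. Lattice translations do not change measures on the torus, so the decomposition gives $O_i\le(1-c_1)O_{i+1}+C\Lambda^{i-n}$. Since $O_n\le2$, we get $O_0\le Ce^{-cn}$.

A probability measure $\varphi\,d\eta$ with $|\nabla\ln\varphi|\le1$ is an average of $K$-regular pairs: restrict $\varphi$ to horizontal lines, with weights $\frac12e^{-|x-x_0|}$. For $\varphi=1$ the integral in (13) vanishes, by area preservation. This proves (13) for such $\varphi$, and the general case follows by adding a large constant to $\varphi$. In particular, $\Sigma_A$ is well defined and continuous in $I$.

We can now strengthen (12). If $\bar A=0$ and $j\ge1$, then

$$|A\circ F_0^n|_{j,r+2j}\le Ce^{-cn}|A|_{2j,r} \tag{14}$$

with constants depending on $j$ and $r$. Indeed, normalize $\|\ell\|_{r+2j}=|A|_{2j,r}=1$ and put $\Phi(v)=\ell^v(A\circ F_0^n)$. Mollifying $A$ at scale $\varsigma$ changes $\Phi$ by $O(\varsigma)$, by (11). It preserves $\bar A=0$ and makes $\|A\|_{C^1}\le C\varsigma^{-C}$, because the mollifier is a superposition of horizontal pairs. Mollifying $\ell^v$ as well costs $\varsigma e^{o(n)}$, by (12).

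Applying (13) for each $\xi$, we obtain $|\Phi|\le\varsigma e^{o(n)}+C\varsigma^{-C}e^{-cn}$. This is exponentially small for $\varsigma=e^{-c'n}$ with $c'$ small. By (12), $\|\Phi\|_{C^{2j}}\le e^{o(n)}$. The interpolation inequality $\|\Phi\|_{C^j}^2\le C\|\Phi\|_{C^0}\|\Phi\|_{C^{2j}}$ gives (14).

*The third step is to average the coupled system to all orders.* Consider families $A_\epsilon(z)$ of functions, each bounded with all its derivatives, but not uniformly in $\epsilon$. Call a family *tame* if for every $j$ there is an $r$ with $\sup_\epsilon|A_\epsilon|_{j,r}<\infty$. No regularity in $\epsilon$ is required.

Tameness is preserved by differentiation and by multiplication by families bounded in $C^\infty$. By (11) and the chain rule, it is preserved by composition with $F_{\epsilon'}$, uniformly in small $\epsilon'$. Integrating $\partial_{\epsilon'}(u\circ F_{\epsilon'})$, we see that $(u\circ F_\epsilon-u\circ F_0)/\epsilon$ is tame whenever $u$ is. If $A$ is tame, then $\bar A$ is bounded in $C^\infty$, since $d\eta$ is an average of horizontal pairs.

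Fix a Diophantine set

$$\mathcal D=\{I:\ |1-e^{2\pi i\,l\cdot\omega(I)}|\ge\kappa|l|^{-\tau}\ \text{ for all } l\in\mathbb Z^d\setminus\{0\}\}$$

and a function $J$ such that $(J-I)/\epsilon$ is an observable. We claim that for every tame $A$ and every $M$

$$A=\mu_A(J)+u-u\circ F_\epsilon+E+\epsilon^MA_M \tag{15}$$

Here $u$ and $A_M$ are tame, $\mu_A=\langle A\rangle+O(\epsilon)$ in $C^\infty$, and $E(\xi)$ is bounded in $C^\infty$ and vanishes with all its derivatives for $I\in\mathcal D$.

To see this, let $L=\lceil1/\epsilon\rceil$ and $U=\sum_{0\le n<L}\tilde A\circ F_0^n$. By (14), both $U$ and $\epsilon^{-1}\tilde A\circ F_0^L$ are tame, and

$$\tilde A=U-U\circ F_0+\tilde A\circ F_0^L$$

Define $\psi(\xi)$ by multiplying the $l$th Fourier coefficient of $\bar A-\langle A\rangle$ by $\chi(|l|^\tau|\zeta_l|/\kappa)/\zeta_l$. Here $\zeta_l=1-e^{2\pi i\,l\cdot\omega(I)}$, and $\chi$ is smooth, zero near $0$ and one on $[\frac12,\infty)$. Each derivative of this multiplier grows at most polynomially in $l$. So $\psi$ is bounded in $C^\infty$, and

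$$\bar A=\langle A\rangle+\psi-\psi\circ F_0+E \tag{16}$$

with $E$ as required. With $u=U+\psi$, replacing $F_0$ by $F_\epsilon$ and $\langle A\rangle(I)$ by $\langle A\rangle(J)$ costs $\epsilon$ times a tame family. This is (15) for $M=1$. Applying it to $A_1$, and so on, gives the general case.

*The fourth step is an invariance principle on any polynomial time scale.* Let $N=\epsilon^{-\alpha}$ with $\alpha>0$, let $I_*\in\mathcal D$, and assume (3). Suppose that, for every $T$, all orbits with $I_0-I_*=O(\delta)$ keep $I_n$ within $O(\epsilon^{1/3})$ of $\mathcal D$ for $n\le TN$. Then for every vector observable $A$ the processes

$$W^A_\epsilon(t)=N^{-1/2}\sum_{n<tN}\big(A(z_n)-\mu_A(J_n)\big) \tag{17}$$

are tight as $\epsilon\to0$, with continuous limits. If moreover $\max_{n\le TN}|I_n-I_*|\to0$ in probability for every allowed $Z$, they converge to the Brownian motion of covariance $\Sigma_A(I_*)$.

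For the proof, add to the $x$ coordinate of $Z$ an independent variable with density proportional to $1/\cosh(x/\varsigma)$. This changes the law of $Z$ by an amount that vanishes in total variation as $\varsigma\to0$. After conditioning on $Z$, it is therefore enough to treat an initial pair on a horizontal line with $|\rho^{(b)}|\le C_b\delta^{-b}\rho$.

Choose $\ln(1/\delta)\ll n_0\ll\sqrt N$. The first $n_0$ terms of (17) are negligible. For $n\ge n_0$, (11) gives $|\rho_n^{(b)}|\le C_b\rho_n$. A function $\Psi$ of $z_0,\dots,z_n$ is a function of $x_n$, and we write $\partial_n=d/dx_n$. For every tame $u$ there is then an $r$ such that

$$|\mathbb E[\Psi\,u(z_n)]|\le C\sum_{b\le r}\mathbb E|\partial_n^b\Psi|,\qquad\text{and}\qquad |\partial_n^bz_i|\le C_b\Lambda^{i-n}\quad(b\ge1,\ i\le n) \tag{18}$$

The second bound follows from (11), applied from time $i$ with $\rho=1$.

Put $a=A-\mu_A(J)$, $a_n=a(z_n)$ and $u_n=u(z_n)$, using (15) with $M>4\alpha$. The term $E(z_n)$ is smaller than any power of $\epsilon$. Let $\Psi_n(z_0,\dots,z_n)$ be weights that are $O(N^3)$ with their derivatives. For $n_0\le p<q\le TN$, summation by parts gives

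$$\sum_{p\le n<q}\mathbb E[\Psi_na_n]=\mathbb E[\Psi_pu_p-\Psi_qu_q]+\sum_{p\le n<q}\mathbb E[(\Psi_{n+1}-\Psi_n)u_{n+1}]+o(1) \tag{19}$$

Let $S_n=\sum_{p\le i<n}a_i$ for one component of $a$. By (18), its derivatives of positive order are bounded. For $j=2,4$ we have $S_{n+1}^j-S_n^j=jS_n^{j-1}a_n+O(1+S_n^{j-2})$. So (18) and (19) with $\Psi_n=S_n^{j-1}$ give

$$\mathbb ES_q^j\le C\big(1+\mathbb E|S_q|^{j-1}\big)+C\sum_{p\le n<q}\big(1+\mathbb ES_n^{j-2}\big)$$

Hence $\mathbb ES_q^2\le C(q-p)$, and then $\mathbb ES_q^4\le C(q-p)^2$. This is Kolmogorov's criterion for tightness.

To identify the limit, write $X_n=W_\epsilon^A(n/N)$. Let $\phi$ be a smooth test function, and let $\Gamma$ be a smooth test function of finitely many $X_i$ with $i\le p$. Expand $\phi(X_{n+1})-\phi(X_n)$ to second order, and apply (19) to the first order term with $\Psi_n=\Gamma\nabla\phi(X_n)$. We have $\Psi_{n+1}-\Psi_n=N^{-1/2}\Gamma\,\nabla^2\phi(X_n)a_n+O(1/N)$, and the remainder is $O(1/N)$ with its derivatives. Therefore

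$$\mathbb E\big[\Gamma\,(\phi(X_q)-\phi(X_p))\big]=\frac1N\sum_{p\le n<q}\mathbb E\big[\Gamma\,\nabla^2\phi(X_n):Q(z_n)\big]+o(1) \tag{20}$$

where $Q=\frac12a\otimes a+a\otimes(u\circ F_\epsilon)$.

The family $Q$ is tame, so (19) also applies to $Q-\mu_Q(J)$. The weights in (20) have increments $O(N^{-1/2})$, with their derivatives. We may thus replace $Q(z_n)$ by $\mu_Q(J_n)$, and then by $\langle Q\rangle(I_*)$, with an error $o(1)$.

Up to $O(\epsilon)$, this mean is computed with $a=\tilde A+\psi-\psi\circ F_0$ and $u\circ F_\epsilon=(U+\psi)\circ F_0$. The mixed terms vanish on integrating over $\eta$. The terms containing only $\psi$ have symmetric part $\frac12(\psi\otimes\psi-(\psi\otimes\psi)\circ F_0)$, whose mean is zero. The symmetric part of the rest tends to $\frac12\Sigma_A(I_*)$. Every limit of (17) therefore solves the martingale problem of $\frac12\Sigma_A(I_*):\nabla^2$, whose only solution is the stated Brownian motion [11].

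*The fifth step shows that a feedback without diffusion can be removed.* For every observable $A$ independent of $\epsilon$ there is an observable $u$ such that

$$A-\langle A\rangle=u-u\circ F_0\quad\text{on every level } I\in\mathcal D \text{ with } \Sigma_A(I)=0 \tag{21}$$

This is a Livšic theorem with parameters. As for Anosov systems [12], smoothness comes from comparing a forward and a backward solution. By (16) we may assume $\bar A=0$. Consider the series

$$u_+=\sum_{n\ge0}A\circ F_0^n,\qquad u_-=-\sum_{n\ge1}A\circ F_0^{-n}$$

By (13), for $F_0$ and for its inverse, they converge as distributions in $\eta$.

A Fourier mode $e^{i(p_xx+p_yy)}$ with $|p_x|\le|p_y|$ is constant along a family of admissible straight lines. The corresponding coefficient of any function is therefore bounded by a constant times its seminorm $|\cdot|_{0,r}$, uniformly in $p$. Apply this to the derivatives of $A\circ F_0^n$ and sum (14) over $n$. We find that these coefficients of $u_+$, with all their $\xi$ derivatives, decay faster than any power of $|p|$. The same holds for $u_-$ in the region $|p_x|>|p_y|$. Taking the coefficients of $u_+$ in the first region and those of $u_-$ in the second defines an observable $u$.

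On a level where $\Sigma_A=0$, the partial sums of $u_+$ are bounded in $L^2$, by (13). So $u_+\in L^2$ there, its mean over $\eta$ is zero, and $A=u_+-u_+\circ F_0$. The partial sums of $u_-$ are then $u_+-u_+\circ F_0^{-n}$. They tend weakly to $u_+$, by (13) and the density of smooth functions in $L^2$. Hence $u_-=u_+=u$ on that level, which proves (21).

*The sixth step defines the index $k$.* Assume (A). We construct closed sets $\mathcal D=\mathcal D_1\supset\mathcal D_2\supset\cdots$. At stage $k$ we have functions $J(z)$, $\Theta(z)$, $\Omega(I)$, which differ from $I,\theta,\omega$ by $\epsilon$ times observables. With $m=\lceil k/3\rceil$ they satisfy

$$J\circ F_\epsilon-J=\epsilon^kf+E_1,\qquad \Theta\circ F_\epsilon-\Theta-\Omega(J)=\epsilon^mg+E_2 \tag{22}$$

Here $f,g,E_1,E_2$ are observables, and $E_1,E_2$ vanish with all their derivatives in $(z,\epsilon)$ for $\epsilon=0$, $I\in\mathcal D_k$. In the reversible case we also require $J\circ R=J$. Stage $1$ is (1a).

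Property (H2) excludes a drift at leading order:

$$\langle f^0\rangle=0\quad\text{on }\mathcal D_k \tag{23}$$

In the first case of (H2), volume preservation shows that the net flux through $\{J=I_*\}$ equals that through $\{I=0\}$, which is zero. For $I_*\in\mathcal D_k$, the image of this surface is the graph $J=I_*+\epsilon^k(f^0\circ F_0^{-1}+O(\epsilon))$. In the coordinates $(J,\theta,\eta)$ the volume has density $1+O(\epsilon)$. So the flux is $\epsilon^k(\langle f^0\rangle(I_*)+O(\epsilon))$, and (23) follows.

In the reversible case, the identity $F_\epsilon RF_\epsilon=R$ shows that, for any function $V$,

$$(V\circ R)\circ F_\epsilon-V\circ R=-(V\circ F_\epsilon-V)\circ R\circ F_\epsilon \tag{24}$$

With $V=J$ this gives $f^0=-f^0\circ R\circ F_0$ over $\mathcal D_k$, and (23) follows again.

Give the index $k$ to the points of $\mathcal D_k$ where $\Sigma_f\ne0$ and, if $3$ divides $k$, also to those where $\Sigma_g\ne0$. The other points form a closed set. Let $\mathcal D_{k+1}$ be the support of Lebesgue measure restricted to it, so that only a null set is discarded. The density points of $\mathcal D_{k+1}$ are dense in $\mathcal D_{k+1}$. A smooth function that vanishes over this set therefore vanishes there with all its derivatives.

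Let $u$ solve (21) for $f^0$, and replace $J$ by $J+\epsilon^ku$. By (23), the first equation of (22) now holds at stage $k+1$. In the reversible case we use $(u+u\circ R)/2$ instead of $u$, which by (24) has the same effect.

If $3$ divides $k$, let $u'$ solve (21) for $g^0$. Replace $\Theta$ by $\Theta+\epsilon^mu'$ and $\Omega$ by $\Omega+\epsilon^m\langle g^0\rangle$, which raises $m$ by one. The change of $J$ alters $\Omega(J)$ by $O(\epsilon^k)$, and $k\ge\lceil(k+1)/3\rceil$. So the second equation of (22) also holds at stage $k+1$.

Give the index $\infty$ to $\bigcap_k\mathcal D_k$. Since $\det\omega'\ne0$, countably many sets $\mathcal D$ cover almost every action, and almost every action receives an index. If a vector $I+\epsilon A$ is conserved, we start from it as $J$, symmetrized by (24) in the reversible case. Then $f=0$ at every stage, and a finite index is a multiple of $3$.

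*The last step is to compute the phase error.* Let $I_*$ have index $k<\infty$, and put $N=\epsilon^{-2k/3}$. Then $\epsilon^k=N^{-3/2}$ and $\epsilon^m\le N^{-1/2}$, with equality exactly when $3$ divides $k$. All the estimates below are uniform for $n\le TN$, and $o_P$, $O_P$ denote orders in probability.

As long as $|I_n-I_*|\le\epsilon^{1/4}$, the terms $E_1,E_2$ are smaller than any power of $\epsilon$, and (22) gives $J_n-J_0=O(\epsilon^{k/3})$. Hence $I_n-I_*=O(\epsilon^{1/3})$ throughout, for every orbit. So the fourth step applies to $A=(f,g)$. With $J_*=J(z_*)$, (3) and (22) give

$$J_n-J_*=N^{-3/2}\sum_{i<n}\mu_f(J_i)+N^{-1}W_\epsilon^f(n/N)+o_P(N^{-1})$$

By (23), $\mu_f(J_i)=O(\epsilon^{1/3})$, so that $J_n-J_*=o_P(N^{-1/2})$. We may therefore replace $\mu_f(J_i)$ by $\mu_f(J_*)$, and $\Omega(J_n)$ by its linearization at $J_*$, with errors $o_P(N^{-1})$. In the same way $\epsilon^m\mu_g(J_i)=\epsilon^m\mu_g(J_*)+o_P(N^{-1})$. Summing the second equation of (22), we obtain

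$$\theta_n-\hat\theta_n=\frac{\omega'(I_*)}{N}\sum_{i<n}W_\epsilon^f(i/N)+\epsilon^m\sqrt N\,W_\epsilon^g(n/N)+o_P(1) \tag{25}$$

Here the forecast is

$$\hat\theta_n=\theta_*+n(\Omega+\epsilon^m\mu_g)+\tfrac12n(n-1)\epsilon^k\,\Omega'\mu_f$$

with all functions evaluated at $J_*$. As a function of $n/N$, (25) converges in law to the process (7), and $(W_1,W_2)\ne0$ by the definition of the index.

For index $\infty$, use (22) at stage $3M+3$. For $n\le\epsilon^{-M}$ it gives $J_n-J_*=O(\epsilon^{M+1})$ and $\theta_n=\theta_*+n\Omega(J_*)+O(\epsilon)$, as claimed.

In case (B) we can take $\mathcal D=\mathbb R^d$, $J=I$ and $N=\epsilon^{-4/3}$. The proof of (23) gives $\langle h_I^0\rangle\equiv0$, so that $\mu_{h_I}=O(\epsilon)$ and

$$I_n-I_*=\epsilon^{1/3}W_\epsilon^{h_I}(n/N)+O(\epsilon^{2/3})$$

By tightness this tends to zero in probability, so (17) converges. Moreover

$$\theta_n=\theta_*+n\omega+\epsilon\sum_{i<n}\mu_{h_\theta}(I_i)+O_P(\epsilon^{1/3})$$

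Linearizing $\mu_{h_\theta}$ at $I_*$ and dropping the term $O(\epsilon^{2/3})$ in $I_i$ costs $O_P(\epsilon N\epsilon^{2/3})=o_P(1)$. Thus, with $\hat\theta_n=\theta_*+n(\omega+\epsilon\mu_{h_\theta}(I_*))$, the error $\theta_n-\hat\theta_n$ converges to $\omega_1'(I_*)\int_0^tW$.

It remains to deduce (4)–(6). In both cases the action errors vanish in the limit, and the difference of two independent phases converges to $\sqrt2\,Y$. This difference changes by $o(1)$ per step, so it first exceeds $\Delta$ at the same time on the torus and on the cover. The supremum norm of a continuous centred Gaussian process has no atom at a positive value [13]. This proves (4), and also that the forecast $(I_*,\hat\theta_n)$ attains the bound (5).

Take now any forecast. Two orbits on which it succeeds stay within $2\Delta<1/2$ of each other on the torus, and hence also on the cover. At each time, the lifted phases of all successful orbits thus lie in one cube of side $2\Delta$. Retain finitely many times and couple (25) with its limit. Anderson's inequality [13] states that a centred Gaussian measure gives to a symmetric convex set at least the mass of any of its translates. So the left side of (5) is at most the probability that $|Y|\le\Delta$ at the retained times. Letting these times become dense gives (5).

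Finally, in the frame formed by the tangent to an admissible graph and the $w$ directions, $DF_\epsilon$ is block triangular with diagonal blocks $s$ and $B$. By (9), $\ln\|DF_\epsilon^n\|=\sum_{i<n}\ln|s_i|+O(1)$, for any admissible graph through the initial point. In particular $\lambda_0\ge\ln\Lambda$. It also follows that $n^{-1}\ln\|DF_\epsilon^n\|$ differs by $O(1/q+q/n)$ from the time average of the observable $A_q=q^{-1}\ln|\partial x_q/\partial x_0|$. By the fourth step this average tends to $\langle A_q^0\rangle(I_*)$ in probability. Letting $q\to\infty$ gives (6).

We now apply the result to a uniformly hyperbolic version of the coupled standard maps of [2], which also shows that every index occurs:

$$\begin{aligned}I_{n+1}&=I_n+\epsilon\,\partial_\theta V(\theta_n,x_n),&\qquad\theta_{n+1}&=\theta_n+I_{n+1},\\ x_{n+1}&=3x_n-y_n+\partial_xV(\theta_n,x_n),&\qquad y_{n+1}&=x_n\end{aligned} \tag{26}$$

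Take $V=V_0\,\epsilon^{k-1}\cos2\pi(\theta+x)$ with $4\pi^2|V_0|<1$. The map preserves the symplectic form $dI\wedge d\theta+\epsilon\,dx\wedge dy$, satisfies (H1), and has flux $\epsilon\int\partial_\theta V=0$. It is already in the form (22), with $f=-2\pi V_0\sin2\pi(\theta+x)$.

For $k\ge2$ the restricted driven map is a hyperbolic automorphism. Only the term $n=0$ of (2) survives, and $\Sigma_f=2\pi^2V_0^2$. For $k=1$, the constants in (13) are uniform for small $V_0$, so $\Sigma_f/V_0^2\to2\pi^2$ as $V_0\to0$, uniformly in $I$. Thus for small fixed $V_0\ne0$ every Diophantine action has index $k$, while $V_0=0$ gives index $\infty$. This completes the proof of the theorem.

For (26), the law (4) and Brownian scaling give the explicit form

$$\Big(\frac{\sqrt{2\Sigma_f}\;\epsilon^{k}}{\Delta}\Big)^{2/3}\,T_p\ \longrightarrow\ \mathcal T\quad\text{in law} \tag{27}$$

where $\mathcal T$ is the exit time from $[-1,1]$ of the integral of a standard Brownian motion. If for $k=1$ we replace the angle equation by $\theta_{n+1}=\theta_n+\omega+\epsilon\arctan I_{n+1}$, with $\omega$ Diophantine, we obtain a symplectic example of case (B), with $\alpha=4/3$.

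In conclusion, for a conservative driver with twist the details of the system affect the exponent only through one integer, fixed by the first order in $\epsilon$ at which the feedback cannot be transformed away. The random walk value $\alpha=2$ is the third term of the sequence $2/3,\,4/3,\,2,\dots$, and it is the first one that conservation laws allow. Our proof needs uniform hyperbolicity and a Diophantine initial frequency. It therefore does not cover the standard maps or the three vortices simulated in [2], where long correlations could produce other exponents.
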